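\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The cost of shuffling by lazy adjacent swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A lazy swap exchanges two neighboring cards with a prescribed probability. It takes $\binom n2$ independent lazy swaps to shuffle $n$ cards exactly. We show that $(\frac12-o(1))n^2$ are still needed if we allow an error in total variation that decays faster than every power of $n$. If the error only has to tend to zero, then $0.491n^2$ swaps are enough and $(\frac13-o(1))n^2$ are needed.
\end{abstract}

\section{Introduction}

\subsection{Lazy swaps}

Is it cheaper to shuffle a deck approximately than to shuffle it exactly? We study this question when the only allowed move is to exchange two neighboring cards. If the pair is chosen at random, order $n^3\log n$ moves are needed to mix $n$ cards (Wilson \cite{W}), and there is a cutoff (Lacoin \cite{La}). Platnick and Anand \cite{PA} recently determined how much is gained by choosing the pairs in advance. If each exchange is decided by a fair coin, the best schedule reaches total variation distance $\epsilon$ after $(\frac1{24}+o(1))n^3\log(n/\epsilon^2)$ moves, provided $\epsilon$ is bounded away from $1$. Far fewer moves are needed if we may also choose the biases of the coins.

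\medskip\noindent
{\bf Definition: Network.} For $1\le i<n$ and $p\in[0,1]$, the {\it lazy swap} $(i,p)$ exchanges the cards in positions $i$ and $i+1$ with probability $p$, and otherwise does nothing. A {\it network} is a fixed finite sequence of lazy swaps, performed independently. Its {\it size} is the number of swaps in the sequence.
\medskip

We label the cards by their starting positions and write $\sigma(j)$ for the final position of card $j$. Here is a network for which $\sigma$ is exactly uniform. For $j=2,\dots,n$ in turn, perform
\[
\textstyle (j-1,\frac{j-1}{j}),\ (j-2,\frac{j-2}{j-1}),\ \dots,\ (1,\frac12).
\]
The $j$th sweep moves card $j$ to a uniform position in $\{1,\dots,j\}$, and it leaves the first $j-1$ cards in uniformly random order. We call this the {\it exact shuffle}. Its size is $\binom n2$. No smaller network is exact, since none can reverse the deck. Angel and Holroyd \cite{AH} classified all the exact networks of this size. For swaps between arbitrary positions, which we do not consider, see \cite{C,GJRS}.

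The reversal has probability only $1/n!$, so this lower bound disappears once a tiny error is allowed. A typical permutation has about $n^2/4$ inversions, and each swap creates at most one. The size of an approximate shuffle therefore lies between roughly $n^2/4$ and $n^2/2$. This case is covered by neither \cite{AH} nor \cite{PA}, and we know of no earlier improvement to either bound. We improve both, and we find the correct constant for every error that decays faster than all powers of $n$.

\subsection{Statement of main results}

The {\it error} of a network is the total variation distance between the law of $\sigma$ and the uniform distribution on $S_n$. Let $L(n,\epsilon)$ be the least size of a network with error at most $\epsilon$.

\begin{theorem}\label{lower}
Fix an integer $\ell\ge1$. If $\epsilon_n=o(n^{1-\ell})$, then
\[
L(n,\epsilon_n)\ge\Bigl(\frac12-\frac1{3(\ell+1)}-o(1)\Bigr)n^2 .
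\]
In particular, if $\epsilon_n$ tends to zero faster than every power of $n$, then $L(n,\epsilon_n)=(\frac12+o(1))n^2$.
\end{theorem}

The last conclusion is false if we assume only that $\epsilon_n\to0$.

\begin{theorem}\label{upper}
{\rm (a)} There is a sequence $\epsilon_n\to0$ such that $L(n,\epsilon_n)\le0.491n^2$ for all large $n$.

{\rm (b)} For every $\delta>0$ there is an $\epsilon<1$ such that $L(n,\epsilon)\le(\frac14+\delta)n^2$ for all large $n$.
\end{theorem}

Theorem \ref{lower} with $\ell=1$ and a diagonal argument give an $\epsilon>0$ with $L(n,\epsilon)\ge0.33n^2$ for all large $n$. Together with part (b), this shows that the optimal size has no cutoff, in contrast with the case of fair coins.

We do not determine the constant for errors that merely tend to zero. Our bounds place it between $1/3$ and $0.491$. Nor do we know whether a constant fraction of the swaps can be saved at error $n^{-A}$ for every fixed $A$.

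The lower bound ignores the identities of the cards and looks only at how many of the first $a$ cards end in the last $b$ positions. In section \ref{greedy} we bound the size of a network from below in terms of the largest possible values of these counts. In section \ref{coins} we write each count as a sum of independent coins, and we show that a small error nearly determines the first few power sums of their biases. Section \ref{unif} describes the coins of a uniform permutation, and section \ref{many} shows that their power sums cannot be imitated with many fewer coins. Section \ref{groups} contains the construction behind Theorem \ref{upper}. Both theorems are proved in section \ref{proofs}. Two analytic lemmas are left to the appendices.

\section{The greedy permutation}\label{greedy}

For $\sigma\in S_n$ let $\inv(\sigma)$ be the number of inversions, and for $0\le a,b\le n$ put
\[
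N_{a,b}(\sigma)=|\{j\le a:\ \sigma(j)>n-b\}| .
\]

\noindent
{\bf Definition: Greedy permutation.} Run a network without its coins: at each swap $(i,p)$, put the smaller of the two labels in position $i+1$. The result is the {\it greedy permutation} $w$ of the network.
\medskip

This is the Demazure product of the sequence of swaps. The following comparison is standard (see \cite{dB,W}).

\begin{lemma}\label{dem}
The size of the network is at least $\inv(w)$. Furthermore, $N_{a,b}(\sigma)\le N_{a,b}(w)$ for all $a,b$ and every outcome $\sigma$ of the network.
\end{lemma}

\begin{proof}
Each swap adds at most one inversion, which gives the first claim. Fix $a$, and let $h(c)$ be the number of cards with labels at most $a$ that lie in positions greater than $c$. A swap $(i,p)$ can change only $h(i)$. Afterwards
\[
h(i)\le\min\{h(i-1),\,h(i+1)+1\},
\]
with equality under the greedy rule. The right side is increasing in $h$. By induction on the number of swaps, the greedy $h$ dominates the random one.
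\end{proof}

Next we convert lower bounds on the numbers $N_{a,b}(w)$ into a lower bound on $\inv(w)$. A {\it copula} is the distribution function of a probability measure on $[0,1]^2$ with uniform marginals. For $p\ge1$ and $x,y\in(0,1)$ define
\begin{equation}\label{cp}
C_p(x,y)=\frac1{1+(u^p+v^p)^{1/p}},\qquad\text{where } u=\frac{1-x}{x},\quad v=\frac{1-y}{y}.
\end{equation}
Thus $\phi(C_p(x,y))=\phi(x)+\phi(y)$ for the convex decreasing function $\phi(t)=(1/t-1)^p$. A function of this form is a copula, and it satisfies $\int C_p\,dC_p=\frac12+\int_0^1\phi/\phi'$; see \cite[Theorem 4.1.4 and Corollary 5.1.4]{N}. Since $\phi(t)/\phi'(t)=-t(1-t)/p$, we get
\begin{equation}\label{kendall}
\int C_p\,dC_p=\frac12-\frac1{6p}.
\end{equation}

\begin{lemma}\label{inv}
Suppose that $w_n\in S_n$ and that $\liminf n^{-1}N_{\lfloor xn\rfloor,\lfloor yn\rfloor}(w_n)\ge C_p(x,y)$ for all $x,y\in(0,1)$. Then $\liminf n^{-2}\inv(w_n)\ge\frac12-\frac1{6p}$.
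\end{lemma}

\begin{proof}
For each $j$, spread mass $1/n$ uniformly over the square of side $1/n$ whose upper right corner is $(j/n,\,(n+1-w_n(j))/n)$. Let $B_n$ be the resulting copula. Then
\[
B_n(a/n,b/n)=\frac{N_{a,b}(w_n)}n,\qquad \int B_n\,dB_n=\frac{\inv(w_n)}{n^2}+\frac1{4n}.
\]
Copulas are $1$-Lipschitz in each variable, so the hypothesis gives $B_n\ge C_p-o(1)$ uniformly.

Let $(X,Y)$ and $(X',Y')$ be independent with copulas $B$ and $B'$. The events $\{X\le X'\}$ and $\{Y\le Y'\}$ each have probability $\frac12$, so they are as likely to occur together as to fail together. That is, $\int B\,dB'=\int B'\,dB$. Therefore
\[
\int B_n\,dB_n\ \ge\ \int C_p\,dB_n-o(1)\ =\ \int B_n\,dC_p-o(1)\ \ge\ \int C_p\,dC_p-o(1),
\]
and (\ref{kendall}) finishes the proof.
\end{proof}

\section{From total variation bounds to power sums}\label{coins}

A real polynomial is {\it stable} if it does not vanish when all of its variables lie in the open upper half plane. We use the following theorem of Borcea, Br\"and\'en and Liggett \cite[Theorem 4.20]{BBL}. Suppose that $A$ is a random subset of $\{1,\dots,n\}$ and that $\E\prod_{j\in A}z_j$ is stable. If we apply a fixed transposition to $A$ with probability $p$, independently of $A$, then the new random set also has a stable generating polynomial.

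The next lemma is a known consequence. Liggett \cite{Li} used it for the exclusion process. The lower bound in \cite{PA} also relies on \cite{BBL}, through negative association.

\begin{lemma}\label{bern}
For every network and all $a,b$, there are $p_1,\dots,p_n\in[0,1]$ such that $N_{a,b}(\sigma)$ is distributed as a sum of independent {\rm Bernoulli}$(p_i)$ variables. At most $N_{a,b}(w)$ of the $p_i$ are nonzero.
\end{lemma}

\begin{proof}
The set of positions occupied by cards $1,\dots,a$ starts with the stable generating polynomial $z_1\cdots z_a$, so its generating polynomial is stable at the end. Set $z_j=z$ for $j>n-b$ and $z_j=1$ otherwise. The result is $\E z^{N_{a,b}(\sigma)}$, which is stable by Hurwitz's theorem. Its zeros are therefore real, and they are nonpositive because its coefficients are nonnegative. Hence it is a product of factors $1-p_i+p_iz$ with $p_i\in(0,1]$. By Lemma \ref{dem} there are at most $N_{a,b}(w)$ factors. Take the remaining $p_i$ to be zero.
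\end{proof}

We call $\frac1n\sum_i\delta_{p_i}$ the {\it coin measure} of the network at $(a,b)$. Since the exact shuffle is a network, a uniform permutation has coin measures too. The following lemma, proved in Appendix A, lets us compare the two.

\begin{lemma}\label{power}
Fix $m\ge2$. Let $X$ and $Y$ be sums of $n$ independent Bernoulli variables, with parameters $p_1,\dots,p_n$ and $q_1,\dots,q_n$ respectively. Let $\eta$ be the total variation distance between their laws. There is a constant $K_m$, depending only on $m$, such that for $1\le j\le m$,
\[
\Bigl|\sum_i p_i^j-\sum_i q_i^j\Bigr|\le K_m\bigl(\eta\,n^{m/2}+\sqrt n\,\bigr).
\]
\end{lemma}

\section{The coins of a uniform permutation}\label{unif}

For a probability measure $\lambda$ on $[0,1]$ and $s>-1$, define
\[
G_\lambda(s)=\int\frac{t}{1+st}\,d\lambda(t),\qquad F_\lambda(s)=\frac{G_\lambda(s)}{1-sG_\lambda(s)} .
\]
The denominator is positive, since
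\begin{equation}\label{denom}
1-sG_\lambda(s)=\int\frac{d\lambda(t)}{1+st}.
\end{equation}
Both functions are analytic at $0$. Their Taylor coefficients up to order $m-1$ are determined by the first $m$ moments of $\lambda$.

Fix $x,y\in(0,1)$ and put
\[
\alpha=x(1-y),\qquad\beta=y(1-x).
\]
Let $\nu_n$ be the coin measure of a uniform permutation at $(a,b)=(\lfloor xn\rfloor,\lfloor yn\rfloor)$. The limit of $\nu_n$ is a form of Wachter's law \cite{Wa}. We need only an equation for its transform, which we derive directly.

\begin{lemma}\label{limit}
Let $\nu$ be a subsequential weak limit of $\nu_n$, and write $F_\nu=xy\,T$. Then, as power series,
\begin{equation}\label{teq}
T(s)=\frac1{1+(\alpha+\beta)s-\alpha\beta s^2T(s)} .
\end{equation}
\end{lemma}

\begin{proof}
For a uniform permutation, $Y=N_{a,b}$ is hypergeometric. Hence for every integer $r$,
\[
r(n-a-b+r)\,\P(Y=r)=(a-r+1)(b-r+1)\,\P(Y=r-1).
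\]
Let $z=1+s$ with $s\ge0$, and let $\E_z$ denote expectation under the law proportional to $z^r\P(Y=r)$. Multiplying by $z^r$ and summing gives
\[
\E_z\bigl[Y(n-a-b+Y)\bigr]=z\,\E_z\bigl[(a-Y)(b-Y)\bigr].
\]
Under $\E_z$ the variable $Y$ is still a sum of $n$ independent coins, a coin of bias $q$ having become one of bias $qz/(1+sq)$. So $Y$ has mean $nzG_{\nu_n}(s)$ and variance at most $n/4$. Divide by $n^2$ and pass to the limit. With $G=G_\nu(s)$ we obtain
\[
zG\,(1-x-y+zG)=z\,(x-zG)(y-zG),
\]
which simplifies to
\[
\bigl(1+(x+y)s\bigr)G-s(1+s)G^2=xy .
\]
Now substitute $G=F/(1+sF)$, where $F=F_\nu(s)$, and clear denominators:
\[
\bigl(1+(x+y-2xy)s\bigr)F-(1-x)(1-y)s^2F^2=xy .
\]
Since $x+y-2xy=\alpha+\beta$ and $xy(1-x)(1-y)=\alpha\beta$, this is (\ref{teq}) for $s\ge0$. The identity of power series follows by analyticity.
\end{proof}

\section{A bound on the number of coins}\label{many}

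We now show that a measure which shares many moments with $\nu$ cannot have a much larger atom at $0$. The argument is a case of the classical Chebyshev--Markov--Stieltjes method (see \cite{Ak}).

\begin{lemma}\label{mass}
Let $\nu$ be as in Lemma \ref{limit}. Let $\lambda$ be a probability measure on $[0,1]$ with the same first $2\ell$ moments as $\nu$. Then
\[
\lambda\bigl((0,1]\bigr)\ge C_p(x,y),\qquad\text{where } p=\frac{\ell+1}2 .
\]
\end{lemma}

\begin{proof}
First we represent $F_\lambda$ by a positive measure. Let $Q$ be multiplication by $t$ on $L^2(\lambda)$, let $g(t)=\sqrt t$, and define $Q'f=Qf-\langle f,g\rangle g$. By Cauchy--Schwarz, $0\le Q'\le Q\le I$. Since $\langle g,(I+sQ)^{-1}g\rangle=G_\lambda(s)$, the formula for the inverse of a rank one perturbation gives $\langle g,(I+sQ')^{-1}g\rangle=F_\lambda(s)$. By the spectral theorem there is a finite positive measure $\tau$ on $[0,1]$ with
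\[
F_\lambda(s)=\int\frac{d\tau(t)}{1+st}.
\]
We have $1+sF_\lambda=1/(1-sG_\lambda)$. Letting $s\to\infty$ and using (\ref{denom}), we get
\begin{equation}\label{atom}
\frac1{\lambda(\{0\})}=1+\int\frac{d\tau(t)}t ,
\end{equation}
where both sides may be infinite.

Next we identify the moments of $\tau$. Let $J_\ell$ be the symmetric tridiagonal $\ell\times\ell$ matrix with $\alpha+\beta$ on the diagonal and $\sqrt{\alpha\beta}$ beside it. Put $T_0=0$ and $T_\ell(s)=\langle e_1,(I+sJ_\ell)^{-1}e_1\rangle$. Taking a Schur complement gives
\[
T_\ell(s)=\frac1{1+(\alpha+\beta)s-\alpha\beta s^2T_{\ell-1}(s)} .
\]
Comparing with (\ref{teq}), we find by induction that $T-T_\ell=O(s^{2\ell})$. By hypothesis $F_\lambda-F_\nu=O(s^{2\ell})$. Hence
\begin{equation}\label{mom}
\int t^j\,d\tau(t)=xy\,\langle e_1,J_\ell^{\,j}e_1\rangle\qquad\text{for }0\le j\le2\ell-1 .
\end{equation}

The determinants $D_\ell=\det J_\ell$, with $D_0=1$, satisfy $D_\ell=(\alpha+\beta)D_{\ell-1}-\alpha\beta D_{\ell-2}$. Thus $D_\ell=\sum_{i=0}^\ell\alpha^i\beta^{\ell-i}>0$. By interpolation at the eigenvalues, there is a polynomial $P$ of degree at most $\ell-1$ with $P(J_\ell)=J_\ell^{-1}$. For $t\ge0$ we have $1/t\ge2P(t)-tP(t)^2$, and the right side has degree at most $2\ell-1$. So (\ref{mom}) gives
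\[
\int\frac{d\tau(t)}t\ \ge\ xy\,\langle e_1,J_\ell^{-1}e_1\rangle\ =\ xy\,\frac{D_{\ell-1}}{D_\ell}.
\]
Write $H=\lambda((0,1])$. With $u,v$ as in (\ref{cp}) we have $\alpha=xyv$ and $\beta=xyu$. Combining the last display with (\ref{atom}) yields
\begin{equation}\label{ratio}
\frac1H-1\ \le\ \frac{D_\ell}{xyD_{\ell-1}}\ =\ \frac{u^\ell+u^{\ell-1}v+\dots+v^\ell}{u^{\ell-1}+u^{\ell-2}v+\dots+v^{\ell-1}} .
\end{equation}

It remains to bound the right side by $(u^p+v^p)^{1/p}$. By symmetry we may assume that $\theta=v/u\le1$. By the AM--GM inequality the right side of (\ref{ratio}) is
\[
u\Bigl(1+\frac{\theta^\ell}{1+\theta+\dots+\theta^{\ell-1}}\Bigr)\le u\Bigl(1+\frac{\theta^{p}}{\ell}\Bigr).
\]
Since $(1+1/\ell)^{\ell+1}\le4$, we have $1/\ell\le2^{1/p}-1$. Since $z\mapsto(1+z)^{1/p}$ is concave, it lies above its chord on $[0,1]$. Therefore
\[
1+\theta^p/\ell\le1+(2^{1/p}-1)\theta^p\le(1+\theta^p)^{1/p},
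\]
which completes the proof.
\end{proof}

\noindent
{\bf Remark:} For $\ell=1$ the lemma is just Cauchy--Schwarz. For example, when $x=y=\frac12$ the count has mean about $n/4$ and variance about $n/16$. Independent coins can match both only if there are at least about $n/3$ of them.

\section{Shuffling through small groups}\label{groups}

Our construction shuffles blocks, transposes, and shuffles again, as in H\aa stad's square lattice shuffle \cite{H}. As in \cite{La,PA}, shuffling the blocks at both ends reduces the analysis to a table of counts. The saving comes from using groups of many different compositions and placing each group near the sources of its cards.

Fix an even number $k\ge2$ and $\rho\in(0,1]$. Implied constants in this section may depend on $k$ and $\rho$. Cut the positions into consecutive {\it blocks} $I_1,\dots,I_k$ whose sizes differ by at most one. Put
\[
M=k^k,\qquad g=\bigl\lfloor\rho\lfloor n/k\rfloor/M\bigr\rfloor .
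\]
We will form $gM$ {\it groups} of $k$ slots each, with $g$ groups of each {\it type} $\theta\in\{1,\dots,k\}^k$. Slot $r$ in a group of type $\theta$ is to be filled from block $I_{\theta_r}$. By symmetry each block supplies $gM$ cards. The {\it weight} of a group is the number of $r$ with $\theta_r\le k/2$.

Let $r_i=|I_i|-gM$ and $q=\lfloor\min_ir_i/k\rfloor$. Define a $k\times k$ matrix by
\[
T^0_{ij}=q+(r_i-kq)\,\one(i=j).
\]
Its $i$th row and $i$th column both sum to $r_i$, and its entries are $(1-\rho)n/k^2+O(1)$.

Any fixed permutation can be carried out by swaps with $p=1$, one for each inversion.

\medskip\noindent
{\bf Definition: Group network.}
\begin{enumerate}
\item Apply the exact shuffle to each block.
\item Call the cards now in the first $gM$ positions of each block {\it active} and the others {\it passive}. Move the active cards into the groups, which are laid out from the left end in order of decreasing weight. The cards from a given block fill their slots in order. The passive cards go to the right end and keep their relative order.
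\item Apply the exact shuffle to each group.
\item Send the card in slot $r$ of every group to block $I_r$. Of the passive cards from $I_i$, send the first $T^0_{i1}$ to $I_1$, the next $T^0_{i2}$ to $I_2$, and so on. Cards bound for the same block keep their relative order.
\item Apply the exact shuffle to each block.
\end{enumerate}

\begin{lemma}\label{size}
The group network has size at most $(\frac14+\frac1k+2\rho)n^2+O(n)$. If $\rho=1$, then groups of equal weight can be ordered so that the size is at most
\[
\Bigl(\frac12+\frac1{2k}-\frac{z}4\Bigr)n^2+O(n),\qquad\text{where } z=\binom{2k}{k}4^{-k}.
\]
\end{lemma}

\begin{proof}
Steps 1 and 5 together use $n^2/k+O(n)$ swaps, and step 3 uses $O(n)$. In each of steps 2 and 4, at most $\rho n^2$ inversions involve an active card. Two passive cards are inverted only in step 4, and only if their source blocks and their target blocks are in opposite orders. There are $\binom k2^2q^2+O(n)\le n^2/4+O(n)$ such pairs. This proves the first bound.

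Now let $\rho=1$, so that there are $O(1)$ passive cards. Step 4 uses
\[
\binom{gM}2\binom k2+O(n)=\frac14\Bigl(1-\frac1k\Bigr)n^2+O(n)
\]
swaps. For step 2, order the groups of equal weight at random. Choose two slots independently and uniformly, and let $i$ and $i'$ be the blocks that fill them. The expected number of swaps is
\[
n^2\,\P(i<i'\text{ and the first slot lies in a later group than the second})+O(n).
\]
The two groups have weights $\one(i\le k/2)+B$ and $\one(i'\le k/2)+B'$, where $B$ and $B'$ are Binomial$(k-1,\frac12)$ and $i,i',B,B'$ are independent. The groups coincide with probability $O(1/n)$, which we absorb in the error term. If $i$ and $i'$ are on the same side of $k/2$, the first group is the later one with probability $\frac12$. If $i\le k/2<i'$, this probability is
\[
\P(B'-B\ge2)+\tfrac12\P(B'-B=1)=\tfrac12-\tfrac12\P(B'-B\in\{0,1\})=\tfrac12-z .
\]
Since $\P(i<i')=\frac12(1-\frac1k)$ and $\P(i\le k/2<i')=\frac14$, step 2 uses $\frac14(1-\frac1k-z)n^2+O(n)$ swaps on average. Some order does at least this well. Adding up the five steps gives the second bound.
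\end{proof}

The {\it table} of a permutation is the matrix $T$ in which $T_{ij}$ is the number of cards that go from $I_i$ to $I_j$. Let $\mathcal E$ be the space of real $k\times k$ matrices with zero row and column sums, with the Euclidean norm $|\cdot|$.

\begin{lemma}\label{table}
The table of the group network is $T^0+V_1+\dots+V_g$, where the $V_i$ are independent copies of a bounded random matrix $V$ whose law depends only on $k$. Furthermore:
\begin{enumerate}
\item every entry of $V$ has mean $M/k$;
\item $\operatorname{Var}\langle f,V\rangle=(M/k)|f|^2$ for all $f\in\mathcal E$;
\item the differences between possible values of $V$ generate the lattice of integer matrices in $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A group of type $\theta$ contributes the matrix $V^\theta$ with entries $\one(\theta_{\pi(j)}=i)$, where $\pi\in S_k$ is uniform. Different groups are independent. Let $V=\sum_\theta V^\theta$, with one group of each type. If $\theta$ is uniform, then $\theta'=(\theta_{\pi(1)},\dots,\theta_{\pi(k)})$ has independent uniform coordinates. This gives the first claim.

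Let $f\in\mathcal E$. For each fixed $\theta$, the variable $\langle f,V^\theta\rangle=\sum_jf(\theta_{\pi(j)},j)$ has mean zero, because the rows of $f$ sum to zero. Hence
\[
\operatorname{Var}\langle f,V\rangle=\sum_\theta\E\langle f,V^\theta\rangle^2=M\,\E\Bigl(\sum_j f(\theta'_j,j)\Bigr)^2=\frac Mk|f|^2 .
\]
In the last step the terms are independent, and they are centered because the columns of $f$ sum to zero.

Finally, for $\theta=(1,\dots,k)$ the matrix $V^\theta$ ranges over all permutation matrices. Their differences include all the matrices $e_{ij}+e_{i'j'}-e_{ij'}-e_{i'j}$, which generate the lattice.
\end{proof}

When $\rho=1$, the table therefore has the same mean and covariance, to the relevant order, as the table of a uniform permutation. In Appendix B we deduce the following.

\begin{lemma}\label{error}
Fix $k$ and $\rho$, and let $\eta_n$ be the error of the group network. Then $\limsup\eta_n<1$. If $\rho=1$, then $\eta_n\to0$.
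\end{lemma}

\section{Proof of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{lower}]
For each $n$ take a network of size $L(n,\epsilon_n)$ with error at most $\epsilon_n$, and let $w_n$ be its greedy permutation. Fix $x,y\in(0,1)$. Let $a=\lfloor xn\rfloor$ and $b=\lfloor yn\rfloor$, and let $\lambda_n$ be the coin measure of the network at $(a,b)$.

The law of $N_{a,b}(\sigma)$ is within $\epsilon_n$ of its law under a uniform permutation. Apply Lemma \ref{power} with $m=2\ell$. It shows that the first $2\ell$ moments of $\lambda_n$ and $\nu_n$ differ by $O(\epsilon_nn^{\ell-1}+n^{-1/2})$, which tends to zero.

Pass to a subsequence along which $N_{a,b}(w_n)/n$ tends to its lower limit and $\lambda_n,\nu_n$ have weak limits $\lambda,\nu$. These limits have the same first $2\ell$ moments. The set $(0,1]$ is open in $[0,1]$, so along the subsequence Lemmas \ref{bern} and \ref{mass} give
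\[
\lim\frac{N_{a,b}(w_n)}n\ \ge\ \liminf\lambda_n\bigl((0,1]\bigr)\ \ge\ \lambda\bigl((0,1]\bigr)\ \ge\ C_p(x,y),
\]
where $p=(\ell+1)/2$. This holds for all $x$ and $y$. By Lemmas \ref{dem} and \ref{inv},
\[
\liminf\frac{L(n,\epsilon_n)}{n^2}\ \ge\ \liminf\frac{\inv(w_n)}{n^2}\ \ge\ \frac12-\frac1{3(\ell+1)} .
\]
If $\epsilon_n$ decays faster than every power of $n$, we may take $\ell$ arbitrarily large. The exact shuffle supplies the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For (a), use the group network with $k=50$ and $\rho=1$. Its error tends to zero by Lemma \ref{error}. Wallis' inequality gives $z\ge(\pi(k+\frac12))^{-1/2}>0.079$. So by Lemma \ref{size} its size is at most $(0.51-0.01975)n^2+O(n)$, which is below $0.491n^2$ for large $n$.

For (b), choose $k$ and $\rho$ with $\frac1k+2\rho<\delta$, and apply the same two lemmas.
\end{proof}

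\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{power}]
The left side of the inequality is at most $n$. So we may assume that $\eta\le1/6$ and that $n$ is large in terms of $m$.

Let $\varphi_X$ and $\varphi_Y$ be the characteristic functions. Take $|t|\le n^{-1/2}$ and put $\zeta=e^{it}-1$, so that $|\zeta|\le|t|\le\frac12$. We have
\[
|\varphi_Y(t)|^2=\prod_i\bigl(1-2q_i(1-q_i)(1-\cos t)\bigr)\ge1-\frac{nt^2}4\ge\frac34 .
\]
Also $|\varphi_X-\varphi_Y|\le2\eta$, and hence $|\varphi_X/\varphi_Y-1|\le3\eta\le\frac12$.

The function
\[
D(t)=\sum_i\log(1+p_i\zeta)-\sum_i\log(1+q_i\zeta)
\]
is a continuous logarithm of $\varphi_X/\varphi_Y$ with $D(0)=0$. It therefore agrees with the principal logarithm, and $|D(t)|\le6\eta$. On the other hand,
\[
D(t)=\sum_{j\ge1}d_j\zeta^j,\qquad\text{where } d_j=\frac{(-1)^{j-1}}j\Bigl(\sum_ip_i^j-\sum_iq_i^j\Bigr).
\]
Since $|d_j|\le n$, the terms with $j>m$ contribute at most $2n|\zeta|^{m+1}\le2n^{(1-m)/2}$. Thus
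\[
\Bigl|\sum_{j=1}^m\bigl(d_jn^{-j/2}\bigr)\bigl(\sqrt n\,\zeta\bigr)^j\Bigr|\le6\eta+2n^{(1-m)/2}.
\]

Use this at $t=r/(m\sqrt n)$ for $r=1,\dots,m$. As $n\to\infty$, the corresponding values of $\sqrt n\,\zeta$ tend to the distinct nonzero numbers $\sqrt{-1}\,r/m$. So for large $n$ the Vandermonde system for the unknowns $d_jn^{-j/2}$ has an inverse bounded in terms of $m$. It follows that
\[
|d_j|=O\bigl(n^{j/2}(\eta+n^{(1-m)/2})\bigr)=O\bigl(\eta\,n^{m/2}+\sqrt n\,\bigr)
\]
for $j\le m$, as claimed.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Lemma \ref{error}]
Let $\Gamma$ be the group of permutations that preserve each block. Because of steps 1 and 5, the law of the group network is invariant under multiplication by $\Gamma$ on both sides. The same is true of the uniform law. Two permutations lie in the same double coset of $\Gamma$ exactly when they have the same table. Hence $\eta_n$ is the total variation distance between $P_\rho$, the law of the table of the network, and $U$, the law of the table of a uniform permutation.

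Both laws live on the set $\mathcal T$ of integer matrices whose row and column sums are the block sizes. This set is a translate of the integer lattice in $\mathcal E$, which has dimension $d=(k-1)^2$. Put $\mu=n/k^2$. For $t\in\mathcal T$ let $\bar t$ be the matrix with entries $t_{ij}-\mu$, and for $R\ge1$ let
\[
\mathcal W_R=\{t\in\mathcal T:\ |\bar t\,|\le R\sqrt n\}.
\]
Under either law, each entry has mean $\mu+O(1)$ and variance $O(n)$. For $P_\rho$ this follows from Lemma \ref{table}, since $gM/k=\rho\mu+O(1)$. Under $U$ the entries are hypergeometric. By Chebyshev's inequality,
\begin{equation}\label{tight}
P_\rho(\mathcal W_R^c)+U(\mathcal W_R^c)=O(R^{-2}),
\end{equation}
uniformly in $n$.

We use the local limit theorem for lattice random vectors \cite[Section 22]{BR}. Let $V_1,V_2,\dots$ be independent, identically distributed and bounded, and suppose that the differences between their possible values generate a lattice $\Lambda$ of rank $d$. The theorem says that on the appropriate coset of $\Lambda$, the point probabilities of $V_1+\dots+V_g$ equal the covolume of $\Lambda$ times the Gaussian density with the same mean and covariance, up to a uniform error $o(g^{-d/2})$. By Lemma \ref{table} it applies to $P_\rho$. For fixed $R$ it gives, uniformly on $\mathcal W_R$,
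\begin{equation}\label{llt}
P_\rho(t)=(\kappa+o(1))\,(\rho\mu)^{-d/2}\exp\Bigl(-\frac{|\bar t\,|^2}{2\rho\mu}\Bigr),
\end{equation}
where $\kappa>0$ depends only on $k$.

The probability $U(t)$ is proportional to $1/\prod_{i,j}t_{ij}!$. The entries of $\bar t$ sum to zero, so Stirling's formula gives, uniformly on $\mathcal W_R$,
\begin{equation}\label{stir}
U(t)=(1+o(1))\,c_n\exp\Bigl(-\frac{|\bar t\,|^2}{2\mu}\Bigr),
\end{equation}
where $c_n$ does not depend on $t$.

Take $\rho=1$. By (\ref{llt}) and (\ref{stir}), the ratio $P_1/U$ is constant on $\mathcal W_R$ up to a factor $1+o(1)$. By (\ref{tight}), this constant is $1+O(R^{-2})+o(1)$ when $R$ is large. Hence the distance between $P_1$ and $U$ is $O(R^{-2})+o(1)$. Since $R$ is arbitrary, it tends to zero.

For general $\rho$, choose $R$ so that $P_1(\mathcal W_R)\ge\frac12$ for all large $n$. By (\ref{llt}) there is a $c\in(0,1]$ such that $P_\rho\ge cP_1$ on $\mathcal W_R$ for all large $n$. So $P_\rho$ is within distance $1-c/2$ of $P_1$, and hence within $1-c/2+o(1)$ of $U$.
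\end{proof}

\end{document}
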